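\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title{On Short Geometric Progressions Modulo Almost All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korobov's bound for exponential sums over short geometric progressions is known for moduli that are powers of a fixed prime. We prove it modulo almost all primes, for all ratios at once. For almost all primes $p$ we also find the order of magnitude of Waring's number for every subgroup of order at least $(\log p)^{1+\eps}$.
\end{abstract}

Let $p$ be a prime and write $e_p(x)=\exp(2\pi i x/p)$. For $a,g\in\F_p^\times$ and an integer $N\ge 1$ not exceeding the multiplicative order $\ord(g)$, put
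$$S(a,g,N)=\sum_{n=0}^{N-1}e_p(ag^n).$$
These sums govern the distribution of the digits of $a/p$ in base $g$. When $N=\ord(g)$ the sum is called \emph{complete}, and it is then a normalized Gauss sum. It is an old problem to decide how small $N$ can be with $S(a,g,N)$ still $o(N)$. The sum-product method gives the following answer.

\begin{theorem}[\cite{BGK}]\label{bgk}
For every $\delta>0$ there is $\kappa>0$ such that $|S(a,g,N)|\le Np^{-\kappa}$ whenever $p$ is large enough and $p^\delta\le N\le\ord(g)$.
\end{theorem}

The admissible value of $\kappa$ is exponentially small in $1/\delta$, and cancellation is obtained for $N\ge p^{C/\log\log p}$, see \cite{Bourgain,Garaev}. Much more is known if the modulus $q$ is a power of a fixed prime and $g$ is a fixed integer. In that setting Korobov \cite{Korobov} proved a bound of the shape $N\exp(-c(\log N)^3/(\log q)^2)$. His proof turns $g^n$ into a polynomial in $n$ by the binomial expansion, and this step has no counterpart for a prime modulus.

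Our main result is that Korobov's bound nevertheless holds modulo almost all primes, and that it is then uniform in $g$.

\begin{theorem}\label{korobov}
For every $\eps>0$ there is $c>0$ such that all but $O_\eps(X^{2/3+\eps})$ primes $p\le X$ have the following property. For all $a,g\in\F_p^\times$ and all $N\le\ord(g)$,
$$|S(a,g,N)|\le 2N\exp\Big(-c\,\frac{(\log N)^3}{(\log p)^2}\Big).$$
\end{theorem}

For these primes one may therefore take $\kappa\gg\delta^3$ in Theorem \ref{bgk}. Moreover, by Weyl's criterion, every geometric progression with $N$ distinct terms equidistributes modulo $p$ as soon as $\log N/(\log p)^{2/3}\to\infty$.

The proof gives a more general statement, in which the strength of the bound is traded against the number of exceptions. Given an integer $r\ge2$ and $c>0$, call a pair $(p,g)$ with $g\in\F_p^\times$ \emph{$(r,c)$-biased} if there are $a\in\F_p^\times$ and $N\le\ord(g)$ with
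$$|S(a,g,N)|>2N\exp\Big(-c\,\frac{(\log N)^r}{(\log p)^{r-1}}\Big).$$

\begin{theorem}\label{main}
For every $r\ge2$ and $\eps>0$ there is $c>0$ such that the number of $(r,c)$-biased pairs $(p,g)$ with $p\le X$ is $O_{r,\eps}(X^{2/r+\eps})$.
\end{theorem}

Theorem \ref{korobov} is the case $r=3$. This is the first value of $r$ for which the bound on the number of biased pairs is smaller than the number of primes.

Our last result concerns subgroups. For $H\le\F_p^\times$ of order $t$, let $\gamma(H)$ be the least $s$ such that every residue is a sum of at most $s$ elements of $H$. If $H$ is the group of non-zero $d$-th powers, this is the number of variables needed in Waring's problem for $d$-th powers modulo $p$. Counting gives $\gamma(H)\ge\log p/\log(t+1)$. In the other direction, Konyagin \cite{Konyagin} showed that $\gamma(H)\ll_\eps(\log p)^{2+\eps}$ for $t\ge\log p$, and Glibichuk and Konyagin \cite{GK} gave a bound that is exponential in $\log p/\log t$. For almost all primes the counting bound turns out to be the truth.

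\begin{theorem}\label{waring}
For every $\eps>0$ there are $C,c>0$ such that all but $O_\eps(X/(\log X)^2)$ primes $p\le X$ have the following properties. If $H\le\F_p^\times$ has order $t\ge(\log p)^{1+\eps}$, then
\begin{enumerate}
\item[$(a)$] $\gamma(H)\le C\log p/\log t$,
\item[$(b)$] $\big|\sum_{h\in H}e_p(ah)\big|\le t\exp\big(-c(\log t)^2/\log p\big)$ for every $a\in\F_p^\times$.
\end{enumerate}
\end{theorem}

These theorems say nothing about an individual prime. They also fall short of the conjecture, going back to \cite{MVW}, that complete sums cancel as soon as $N/\log p\to\infty$. We do not settle that conjecture, even for almost all primes.

The closest earlier work is that of Konyagin and Shparlinski \cite[Chapter 5]{KS}, who bound complete sums for almost all primes by counting the prime divisors of norms of sums of $k$ roots of unity, with $k$ fixed. Part $(b)$ of Theorem \ref{waring} is their argument with $k$ allowed to grow, and it is included only for comparison. Part $(a)$ combines the same count with a covering theorem of Glibichuk and Rudnev.

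Their method needs a lift of $g$ to characteristic zero drawn from a short list of algebraic numbers, and an arbitrary residue $g$ comes with no such lift. To handle all $g$ at once we use resultants of pairs of polynomials, as Breuillard and Varj\'u \cite{BV} do for polynomials with coefficients $0,\pm1$. Related transfer arguments appear in \cite{KMS,BB}. We apply this technique to random sparse polynomials, and we weight each pair $(p,g)$ by the probability that it is a common zero. This makes the number of exceptions depend on the additive energy of the progression rather than on the total number of polynomials, and it is the source of the exponent $2/r$.

Section 1 contains the energy estimate. Theorem \ref{main} is deduced from it in Section 2, and Theorem \ref{waring} is proved in Section 3.

\section{Proof that few progressions have large additive energy}

Given integers $k\ge1$ and $L\ge2$, consider the random polynomial
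\begin{equation}\label{P}
P(x)=\sum_{i=1}^k\big(x^{m_i}-x^{m_i'}\big),
\end{equation}
where the $2k$ exponents are independent and uniform in $\{0,\ldots,L-1\}$. Its degree is less than $L$, and the absolute values of its coefficients add up to at most $2k$. For an element $g$ of any field, set
$$E_{k,L}(g)=\P\big(P(g)=0\big).$$

We start in characteristic zero. We will use the theorem of Blanksby and Montgomery \cite{BM} that a non-zero algebraic integer of degree $d$ which is not a root of unity has a conjugate of modulus at least $1+1/(30d^2\log 6d)$.

\begin{lemma}\label{zero}
There is an absolute constant $L_0$ such that the following holds for $L\ge L_0$ and $k\le\frac12L^{1/10}$. If $\alpha$ is a non-zero algebraic number which is not a root of unity of order less than $L$, then
$$E_{k,L}(\alpha)\le L^{-k/10}.$$
\end{lemma}

\begin{proof}
Call a set $I\subset\{0,\ldots,L-1\}$ \emph{free} if there is no relation $\sum_{m\in I}c_m\alpha^m=0$ with integers $c_m$ such that $0<\sum|c_m|\le2k$. We first partition $\{0,\ldots,L-1\}$ into $J\le2L^{4/5}$ free sets.

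Let $d$ be the degree of $\alpha$. Any $d$ consecutive powers of $\alpha$ are linearly independent over $\Q$. So if $d\ge L^{1/5}$, we can use $\lceil L/d\rceil$ intervals.

Suppose now that $d<L^{1/5}$. A root of unity of order $t\ge L$ has degree $\phi(t)\ge\sqrt{t/2}>L^{1/5}$, so $\alpha$ is not a root of unity at all. Hence there is an absolute value $|\cdot|_v$ on $\Q(\alpha)$, extending the usual or an $\ell$-adic absolute value of $\Q$, such that
$$\log|\alpha|_v\ge c_0d^{-3}$$
with $c_0>0$ absolute. For an algebraic integer this is the result of \cite{BM}. Otherwise $|\alpha|_v\ge\ell^{1/d}$ at a place above some prime $\ell$.

Put $u=\lceil c_0^{-1}d^3\log(5k^2)\rceil$. Then $|\alpha|_v^u\ge5k^2$, and $u\le L^{4/5}$ if $L_0$ is large. Each residue class modulo $u$ is free. Indeed, if $m$ is the largest exponent occurring in a relation, then the corresponding term has absolute value at least $|\alpha|_v^m/(2k)$. The sum of the other terms has absolute value at most $2k|\alpha|_v^{m-u}$, which is smaller. This gives the partition in both cases.

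Let $\Lambda$ be the additive group generated by $1,\alpha,\ldots,\alpha^{L-1}$, and equip its dual group with the Haar probability measure. For a set $I$ of exponents put $f_I(\chi)=\sum_{m\in I}\chi(\alpha^m)$. Then $\|f_I\|_{2k}^{2k}$ counts the solutions in $I$ of
$$\alpha^{m_1}+\ldots+\alpha^{m_k}=\alpha^{m_1'}+\ldots+\alpha^{m_k'}.$$
If $I$ is free, the $m_i'$ must be a rearrangement of the $m_i$, so $\|f_I\|_{2k}\le(k|I|)^{1/2}$. Summing over the parts of the partition, the triangle and Cauchy--Schwarz inequalities give
$$L\,E_{k,L}(\alpha)^{1/(2k)}=\Big\|\sum_If_I\Big\|_{2k}\le\sum_I(k|I|)^{1/2}\le(kJL)^{1/2}.$$
Therefore $E_{k,L}(\alpha)\le(kJ/L)^k\le L^{-k/10}$.
\end{proof}

Taking $\alpha=2$, we see in particular that $P$ is the zero polynomial with probability at most $L^{-k/10}$. We now pass to finite fields. The next lemma places no upper bound on $p$.

\begin{lemma}\label{transfer}
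Let $L\ge L_0$, $k\le\frac12L^{1/10}$ and $\eta\ge2L^{-k/10}$. There are at most
$$8L^2\log_2(2k)\,\eta^{-2}$$
pairs $(p,g)$ such that $p>2k$ is prime, $g\in\F_p^\times$, $\ord(g)\ge L$ and $E_{k,L}(g)\ge\eta$.
\end{lemma}

Let $\mathcal B$ be the set of these pairs, and let $P,Q$ be two independent copies of \eqref{P}. We say that $(P,Q)$ \emph{detects} a pair $(p,g)\in\mathcal B$ if $P\ne0$ and there is a non-constant irreducible $D\in\Z[x]$ which divides $P$, does not divide $Q$, and satisfies $D(g)=Q(g)=0$ in $\F_p$.

\bigskip
\noindent\emph{Claim 1.} Each value of $(P,Q)$ detects at most $2L^2\log_2(2k)$ pairs.

\begin{proof}
We may assume that $P$ and $Q$ are non-zero. They are then non-constant, since they vanish at $1$. Let $D_1,\ldots,D_s$ be the distinct non-constant irreducible factors of $P$, taken up to sign, that do not divide $Q$. The integer
$$R=\prod_{j=1}^s\Res(D_j,Q)$$
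is non-zero. Since $\Res(D_j,Q)$ lies in the ideal of $\Z[x]$ generated by $D_j$ and $Q$, the prime $p$ of any detected pair divides $R$.

For $D=a_0\prod_i(x-\alpha_i)$ let $M(D)=|a_0|\prod_i\max\{1,|\alpha_i|\}$ be the Mahler measure. Then
$$|\Res(D,Q)|=|a_0|^{\deg Q}\prod_i|Q(\alpha_i)|\le(2k)^{\deg D}M(D)^{L}.$$
The Mahler measure is multiplicative, is at least $1$ on non-zero integer polynomials, and is at most the sum of the absolute values of the coefficients. So $\prod_jM(D_j)\le M(P)\le2k$. Also $\sum_j\deg D_j<L$. It follows that $|R|\le(2k)^{2L}$, and $R$ has at most $2L\log_2(2k)$ prime divisors.

Finally, if $p>2k$, then $P$ is non-zero modulo $p$ and has fewer than $L$ roots in $\F_p$. So each prime occurs in fewer than $L$ detected pairs.
\end{proof}

\noindent\emph{Claim 2.} Each $(p,g)\in\mathcal B$ is detected with probability at least $\eta^2/4$.

\begin{proof}
With probability at least $\eta-L^{-k/10}\ge\eta/2$ we have $P\ne0$ and $P(g)=0$. Fix such a $P$. Its content is at most $2k<p$, so one of its non-constant irreducible factors $D$ vanishes at $g$.

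Let $\alpha$ be a complex root of $D$. Since $g\ne0$, we have $\alpha\ne0$. If $\alpha^t=1$ with $t\ge1$, then $D$ divides $x^t-1$ in $\Z[x]$, so $g^t=1$ and $t\ge L$. Thus Lemma \ref{zero} applies, and
$$\P(D\text{ divides }Q)=E_{k,L}(\alpha)\le\eta/2.$$
On the other hand $Q(g)=0$ with probability at least $\eta$. Hence, given $P$, the pair is detected with probability at least $\eta/2$.
\end{proof}

By Claim 2 the expected number of detected pairs is at least $|\mathcal B|\eta^2/4$. Comparing this with Claim 1 proves Lemma \ref{transfer}.

\section{Proof of Theorem \ref{main}}

We will need Bourgain's estimate for multilinear sums.

\begin{theorem}[\cite{Bourgain}]\label{multi}
Let $r\ge2$ and $0<\delta<\frac14$. There is $\kappa>0$ such that the following holds for all large enough primes $p$. If $A_1,\ldots,A_r\subset\F_p$ satisfy $|A_i|>p^\delta$ for each $i$ and $|A_1|\cdots|A_r|>p^{1+\delta}$, then
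$$\Big|\sum_{x_1\in A_1,\ldots,x_r\in A_r}e_p(x_1\cdots x_r)\Big|\le p^{-\kappa}|A_1|\cdots|A_r|.$$
\end{theorem}

We apply it with $r$ and $\delta$ fixed, so the way $\kappa$ depends on them does not matter. The link with the energy is the standard repeated use of H\"older's inequality, as in \cite{KS} for $r=2$.

\begin{lemma}\label{holder}
Let $r\ge2$ and $\tau>0$. There is $\kappa>0$ such that the following holds for all primes $p$ large enough in terms of $r$ and $\tau$. If $g\in\F_p^\times$ and $E_{k,L}(g)\le p^{-1/r-\tau}$ for some $k$ and $L$, then for all $a\in\F_p^\times$ and $N\le\ord(g)$,
$$|S(a,g,N)|\le Np^{-\kappa/(2k)^r}+2rL.$$
If $N=\ord(g)$, the term $2rL$ can be omitted.
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_r$ be independent copies of $g^m$, with $m$ uniform in $\{0,\ldots,L-1\}$. Replacing $a$ by $ag^j$ with $0\le j\le rL$ changes $S(a,g,N)$ by at most $2rL$, and does not change it if the sum is complete. Averaging, we get
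$$|S(a,g,N)|\le\sum_{n=0}^{N-1}\big|\E\,e_p(ag^nY_1\cdots Y_r)\big|+2rL,$$
without the last term in the complete case. So it suffices to show that
\begin{equation}\label{goal}
|\E\,e_p(bY_1\cdots Y_r)|\le p^{-\kappa/(2k)^r}\qquad\text{for all }b\in\F_p^\times.
\end{equation}

Let $Z_1,\ldots,Z_r$ be copies of $P(g)$, independent of each other and of the $Y_i$. If $W$ is an $\F_p$-valued random variable independent of $Y_i$ and $Z_i$, then
$$|\E\,e_p(Y_iW)|^{2k}\le\E_W\big|\E_{Y_i}e_p(Y_iW)\big|^{2k}=\E\,e_p(Z_iW).$$
Using this for $i=1,\ldots,r$ in turn, we obtain
\begin{equation}\label{YZ}
|\E\,e_p(bY_1\cdots Y_r)|^{(2k)^r}\le\E\,e_p(bZ_1\cdots Z_r).
\end{equation}

Each $Z_i$ is the difference of two independent variables with the same law. By Cauchy--Schwarz, its largest atom is therefore $\P(Z_i=0)=E_{k,L}(g)$. This is at most $1/s$, where $s=\lfloor p^{1/r+\tau}\rfloor$. A probability measure whose atoms are at most $1/s$ is a convex combination of uniform measures on sets of size $s$.

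We decompose the laws of $bZ_1,Z_2,\ldots,Z_r$ in this way and apply Theorem \ref{multi} with $\delta=\frac13\min\{\tau,1/r\}$. The right hand side of \eqref{YZ} is then at most $p^{-\kappa}$, which proves \eqref{goal}.
\end{proof}

We turn to Theorem \ref{main}. We may assume $\eps<1$, and we set $\tau=\eps/8$. By dyadic summation it is enough to count the biased pairs with $X/2<p\le X$, for $X$ large in terms of $r$ and $\eps$.

Let $\mathcal L$ be the set of powers of $2$ between $\exp((\log X)^{1/3})$ and $X^\tau$. For $L\in\mathcal L$ put
$$k(L)=\Big\lceil\frac{20\log X}{\log L}\Big\rceil\le\frac{21\log X}{\log L},\qquad\text{and let}\qquad\eta=X^{-1/r-\tau}.$$
Call a pair $(p,g)$ with $X/2<p\le X$ \emph{exceptional} if there is $L\in\mathcal L$ such that $\ord(g)\ge L$ and $E_{k(L),L}(g)\ge\eta$.

\bigskip
\noindent\emph{Claim 3.} There are at most $X^{2/r+\eps}$ exceptional pairs.

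\begin{proof}
Let $L\in\mathcal L$ and $k=k(L)$. Since $X$ is large, we have $L\ge L_0$, $k\le\frac12L^{1/10}$ and $2k<X/2$. Moreover $L^{-k/10}\le X^{-2}\le\eta/2$. By Lemma \ref{transfer}, this value of $L$ accounts for at most $8\log_2(2k)X^{2/r+4\tau}$ pairs. The claim follows because $|\mathcal L|$ and $k$ are $O(\log X)$.
\end{proof}

\noindent\emph{Claim 4.} If $c>0$ is small enough in terms of $r$ and $\eps$, then every $(r,c)$-biased pair with $X/2<p\le X$ is exceptional.

\begin{proof}
Let $\kappa$ be given by Lemma \ref{holder} and take $c=\min\{\frac12,\kappa(\tau/168)^r\}$. Suppose that $(p,g)$ is not exceptional. Let $a\in\F_p^\times$ and $N\le\ord(g)$, and write
$$\theta=\frac{(\log N)^r}{(\log p)^{r-1}}.$$
We must show that $|S(a,g,N)|\le2Ne^{-c\theta}$. If $\theta\le1$, this follows from the trivial bound $N$. So we may assume that $\theta>1$, which implies $\log N>(\log p)^{1/2}$.

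Let $L$ be the power of $2$ with $\frac12N^\tau<L\le N^\tau$. As $X$ is large, $L\in\mathcal L$ and $\log L\ge\frac\tau2\log N$. Also $\ord(g)\ge L$. Since the pair is not exceptional, for $k=k(L)$ we have
$$E_{k,L}(g)<\eta\le p^{-1/r-\tau},$$
and Lemma \ref{holder} applies. Using $\log X\le2\log p$, we find that $2k\le168\log p/(\tau\log N)$. Hence
$$p^{-\kappa/(2k)^r}\le\exp\big(-\kappa(\tau/168)^r\theta\big)\le e^{-c\theta}.$$
Finally $\theta\le\log N$, so $2rL\le N^{1/2}\le Ne^{-c\theta}$. Adding the two terms of Lemma \ref{holder} gives the required bound.
\end{proof}

Claims 3 and 4 prove Theorem \ref{main}, and with it Theorem \ref{korobov}.

\section{Proof of Theorem \ref{waring}}

We write $sA$ for the set of sums of $s$ elements of $A$, and $AB$ for the product set. We will use the following covering theorem.

\begin{theorem}[\cite{GR}]\label{cover}
If $A,B\subset\F_p$ and $|A||B|\ge2p$, then $8(AB)=\F_p$.
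\end{theorem}

Again it suffices to treat the primes $X/2<p\le X$, with $X$ large in terms of $\eps$. If $t>X^{1/20}$, then $(b)$ follows from Theorem \ref{bgk} with $\delta=\frac1{20}$. So does $(a)$, because Fourier inversion then shows that $sH=\F_p$ for any integer $s>1/\kappa$. We may therefore assume that
\begin{equation}\label{range}
(\log(X/2))^{1+\eps}\le t\le X^{1/20}.
\end{equation}

Put $\beta=\eps/(2+2\eps)$, and for such $t$ let
$$L=\phi(t),\qquad k=\Big\lceil\frac{\log X}{\beta\log t}\Big\rceil\le\frac{2\log X}{\beta\log t}.$$
We have $k\ll_\eps t^{1/(1+\eps)}$ and $\phi(t)=t^{1-o(1)}$, so $L/k\ge t^\beta$. The polynomial \eqref{P} is zero only if the $m_i'$ are a rearrangement of the $m_i$. This happens with probability at most $(k/L)^k\le1/X$.

\bigskip
\noindent\emph{Claim 5.} For all but $O_\eps(X/(\log X)^2)$ primes $p$, every $g\in\F_p^\times$ whose order $t$ satisfies \eqref{range} has $E_{k,L}(g)<t^5/X$.

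\begin{proof}
Fix $t$, and let $\Phi_t$ be the $t$-th cyclotomic polynomial. If $P\ne0$, then $\deg P<\deg\Phi_t$. So $\Res(\Phi_t,P)$ is a non-zero integer of absolute value at most $(2k)^t$, and it has at most $t\log_2(2k)$ prime divisors.

Suppose that some $g\in\F_p^\times$ of order $t$ has $E_{k,L}(g)\ge t^5/X$. Since $\Phi_t(g)=0$, with probability at least $t^5/(2X)$ the polynomial $P$ is non-zero and $p$ divides $\Res(\Phi_t,P)$. Taking expectations, there are at most $2Xt^{-4}\log_2(2k)$ such primes. The sum of this quantity over $t\ge\log X$ is $O_\eps(X/(\log X)^2)$.
\end{proof}

Let $p\in(X/2,X]$ be a prime for which the conclusion of Claim 5 holds, and let $g$ generate $H$. Then $E_{k,L}(g)\le X^{-3/4}\le p^{-3/4}$. Lemma \ref{holder} with $r=2$ and $\tau=\frac14$ bounds the complete sums by $tp^{-\kappa/(2k)^2}$, which gives $(b)$.

For $(a)$, let $A=kH$. By Cauchy--Schwarz,
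$$|A|\ge E_{k,L}(g)^{-1}>X/t^5\ge X^{3/4}.$$
Let $m=\lceil32/\beta\rceil$ and $B=mH$. We check that $|B|\ge t^6$. If $m\ge k$, this is clear from $|B|\ge|A|$. If $m<k$, we use that $|jH|$ is non-decreasing and submultiplicative in $j$. It gives $|A|\le|B|^{\lceil k/m\rceil}\le|B|^{2k/m}$, whence
$$|B|\ge X^{3m/(8k)}\ge t^{3m\beta/16}\ge t^6.$$
Thus $|A||B|\ge Xt\ge2p$, and Theorem \ref{cover} shows that $8(AB)=\F_p$. Since $H$ is closed under multiplication, $AB\subset(km)H$. We conclude that
$$\gamma(H)\le8km\ll_\eps\frac{\log p}{\log t},$$
which is $(a)$.

\begin{thebibliography}{99}

\bibitem{BB} O. Becker and E. Breuillard, \emph{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.

\bibitem{BM} P. E. Blanksby and H. L. Montgomery, \emph{Algebraic integers near the unit circle}, Acta Arith. 18 (1971), 355--369.

\bibitem{Bourgain} J. Bourgain, \emph{Multilinear exponential sums in prime fields under optimal entropy condition on the sources}, Geom. Funct. Anal. 18 (2009), 1477--1502.

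\bibitem{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. 73 (2006), 380--398.

\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{On the Lehmer conjecture and counting in finite fields}, Discrete Analysis 2019:5.

\bibitem{Garaev} M. Z. Garaev, \emph{Sums and products of sets and estimates of rational trigonometric sums in fields of prime order}, Russian Math. Surveys 65 (2010), 599--658.

\bibitem{GK} A. A. Glibichuk and S. V. Konyagin, \emph{Additive properties of product sets in fields of prime order}, in: Additive Combinatorics, CRM Proc. Lecture Notes 43 (2007), 279--286.

\bibitem{GR} A. Glibichuk and M. Rudnev, \emph{On additive properties of product sets in an arbitrary finite field}, J. Anal. Math. 108 (2009), 159--170.

\bibitem{KMS} B. Kerr, J. Mello and I. E. Shparlinski, \emph{An effective local-global principle and additive combinatorics in finite fields}, J. Anal. Math. 152 (2024).

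\bibitem{Konyagin} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. 198 (1992), 111--124.

\bibitem{KS} S. V. Konyagin and I. E. Shparlinski, \emph{Character Sums with Exponential Functions and their Applications}, Cambridge University Press, 1999.

\bibitem{Korobov} N. M. Korobov, \emph{On the distribution of digits in periodic fractions}, Mat. Sb. 89 (1972), 654--670.

\bibitem{MVW} H. L. Montgomery, R. C. Vaughan and T. D. Wooley, \emph{Some remarks on Gauss sums associated with $k$th powers}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 21--33.

\end{thebibliography}

\end{document}
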